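\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Non-uniqueness in the Stefan problem with a nonlinear melting law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical two-phase Stefan problem has a unique viscosity solution when the initial temperature vanishes only on a null set. We show that this theorem does not extend to the general Stefan problems of Athanasopoulos, Caffarelli and Salsa. For the heat equation with any nonlinear, locally Lipschitz melting law, and in every dimension, we construct a Lipschitz initial temperature that vanishes only on countably many spheres and gives rise to two solutions. The same happens for Pucci's operators with the classical law, and for the one-phase versions of both problems.
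\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem formulation}
We study uniqueness for Stefan problems that have no divergence structure. The temperature $u(x,t)$ is positive in the water and negative in the ice. In the ball $B_3\subset\R^n$, $n\ge1$, it solves
\begin{subequations}\label{E:stefan}
\begin{alignat}{2}
u_t&=F(D^2u)&&\quad\text{in }\{u\neq0\},\label{E:bulk}\\
V&=G(|Du^+|,|Du^-|)&&\quad\text{on }\partial\{u>0\},\label{E:law}\\
u&=u_0&&\quad\text{for }t=0\text{ and on }\partial B_3.\label{E:data}
\end{alignat}
\end{subequations}
Here $V$ is the outward normal velocity of the water. The classical problem is the case $F=\operatorname{tr}$, $G(p,q)=p-q$. The one-phase problem is the case $u\ge0$, in which the ice has temperature zero.

We assume that $F$ is positively homogeneous of degree one and invariant under orthogonal conjugation. We also assume that it is uniformly elliptic:
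\[
\M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y),
\]
where $\M^\pm$ are Pucci's operators with constants $0<\lambda\le\Lambda$. For a unit vector $e$ we set
\[
d_+=F(e\otimes e),\qquad d_-=-F(-e\otimes e).
\]
The function $G:[0,\infty)^2\to\R$ is continuous, nondecreasing in $p$ and nonincreasing in $q$. The \emph{melting law}
\[
g(p)=G(p,0)
\]
is locally Lipschitz on $[0,\infty)$, with $g(0)=0$ and $g(p)>0$ for $p>0$.

If $\{u_0=0\}$ has positive measure, even the classical two-phase problem may have several solutions, because $u_0$ does not determine the latent heat stored there. Kim and Po\v{z}\'ar \cite{KP} proved that in the classical case there is no other obstruction. The question we answer is whether the condition $|\{u_0=0\}|=0$ also gives uniqueness for general $F$ and $G$.

\subsection{Notation and standard facts}
The letters $C$ and $c$ denote positive constants. Spheres and shells are centered at the origin, and for $n=1$ a sphere is a pair of points.

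Equation \eqref{E:bulk} is understood in the viscosity sense. We use its standard theory \cite{CIL,Wa}: comparison (for functions of linear growth if the domain is unbounded), stability under uniform limits, Perron's method, the Krylov--Safonov estimates, the strong maximum principle and Hopf's lemma.

We also use Krylov's boundary gradient estimate \cite[Part II]{Wa} in the following form. Let $s(t)\ge1$ and $|s'|\le M$. Let $d$ be the distance to the sphere $|x|=s(t)$, on one side of it. Suppose that $\M^-(D^2u)\le u_t\le\M^+(D^2u)$ in
\[
Q=\{0<d<\rho,\ t_0-\rho^2<t\le t_0\},\qquad\rho\le\tfrac12,
\]
and that $u=0$ where $d=0$. If $u$ is radial, then it has a normal derivative $p(t_0)$ on the sphere, and
\begin{equation}\label{E:krylov}
\Big|\frac{u(x,t_0)}{d}-p(t_0)\Big|\le C\Big(\frac d\rho\Big)^{\alpha}\,\frac{\sup_Q|u|}{\rho}\qquad(0<d<\rho).
\end{equation}
The constants $C$ and $\alpha>0$ depend only on $n,\lambda,\Lambda,M$. The same holds at a flat boundary. We call $p$ the \emph{slope} of $u$. By \eqref{E:krylov}, slopes are continuous in time, and they converge locally uniformly whenever the solutions and the boundaries do.

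\subsection{Notions of solution}
Our solutions are as regular as the disappearance of pieces of ice permits.

\begin{definition}\label{D:solution}
A radial function $u\in C(\overline B_3\times[0,T])$ satisfying \eqref{E:bulk} and \eqref{E:data} is a \emph{piecewise classical solution} if the following hold.
\begin{enumerate}
\item[(a)] For each $t_0>0$, the free boundary in $\{t\ge t_0\}$ consists of finitely many moving spheres. Each of them exists until time $T$ or until it collides with a neighbor.
\item[(b)] Before that time its radius is $C^1$ and \eqref{E:law} holds pointwise.
\item[(c)] $\{u(\cdot,t)>0\}\to\{u_0>0\}$ in measure as $t\to0$.
\end{enumerate}
\end{definition}

By a \emph{barrier} we mean a continuous function that changes sign across its zero set, is $C^{2,1}$ up to this set from each side, and has nonzero one-sided gradients there. A continuous function is a \emph{viscosity solution} if, in backward parabolic neighborhoods, it is never touched from below by a barrier that is a strict subsolution of \eqref{E:bulk}--\eqref{E:law}, nor from above by one that is a strict supersolution.

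\subsection{Main result}

\begin{theorem}\label{T:main}
Let $n\ge1$, and assume one of the following:
\begin{enumerate}
\item[(i)] $d_+=d_-$ (for instance, \eqref{E:bulk} is the heat equation) and $g$ is not linear;
\item[(ii)] $d_+\neq d_-$ (for instance, $F=\M^\pm$ with $\lambda<\Lambda$) and $g$ is linear.
\end{enumerate}
Then there is a radial Lipschitz function $u_0$, negative on $\partial B_3$, whose zero set is a countable union of spheres, and for which \eqref{E:stefan} has two piecewise classical solutions on some interval $[0,T]$. Both are viscosity solutions, their free boundaries move with bounded speed, and they differ at a sequence of times tending to $0$.

The one-phase problem with initial temperature $u_0^+$ also has two such solutions.
\end{theorem}

\begin{remark}[Sharpness]
Suppose that $F$ is a multiple of the trace and that $g$ is linear. Then a one-phase piecewise classical solution is a weak solution of the enthalpy equation, and is therefore unique \cite{Ka,Fr}. Thus, for the one-phase problem and the heat equation, uniqueness holds for all data if and only if the melting law is linear.

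A convex or concave $F$ with $d_+=d_-$ is a multiple of the trace, as one sees by writing it as a supremum or infimum of linear maps. So with the classical law, the multiples of the Laplacian are the only Bellman operators in our class for which uniqueness holds.
\end{remark}

\begin{remark}[The initial data]
The spheres in $\{u_0=0\}$ accumulate only at $|x|=1$. On all the others, $|Du_0^+|$ and $|Du_0^-|$ equal fixed positive constants. Hence the non-uniqueness is not due to a degenerate gradient. At positive times both solutions have only finitely many interfaces.
\end{remark}

\begin{remark}[Scope]
Assumptions (i) and (ii) are used only to verify the one-dimensional inequality \eqref{E:amp}, and the theorem holds for every pair $F,G$ that satisfies it. We make no claim about initial interfaces that are smooth compact hypersurfaces.
\end{remark}

\subsection{Prior work}
Uniqueness of weak solutions of the classical problem goes back to Kamin \cite{Ka}; see also Friedman \cite{Fr}. In one dimension, Cannon, Douglas and Hill \cite{CDH} treated several interfaces and the disappearance of phases, and Fasano and Primicerio \cite{FP} treated nonlinear free boundary conditions.

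Viscosity solutions for general laws $G$ were introduced by Athanasopoulos, Caffarelli and Salsa \cite{ACS1,ACS2}, who developed their regularity theory; see also \cite{CS}. For regularity with fully nonlinear operators we refer to Milakis \cite{Mi} and Y.~Wang \cite{YW}.

Kim \cite{Ki} proved comparison for the one-phase problem, and uniqueness under conditions on the data. Kim and Po\v{z}\'ar proved that the classical two-phase problem has a unique viscosity solution if $|\{u_0=0\}|=0$ and the lateral data are negative \cite[Theorem 1.1]{KP}. They observed that existence, and comparison for strictly ordered data, extend to general $F$ and $G$ \cite[Remark 1.2]{KP}. Their uniqueness proof passes through weak solutions, which the general problem does not have. To our knowledge, uniqueness for that problem has remained open. The analogous question for elliptic--parabolic equations is posed in \cite[Section 5.2]{KP2}.

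\subsection{Methodology}
The initial configuration consists of layers of warm water of widths $r_j=\varrho^j$, separated by shells of ice of thickness $\ell r_j^2$. An enclosed layer cools exponentially, at a rate given by a principal half-eigenvalue. When its inner shell has melted, the remaining heat is released and acts on the next shell.

If one shell melts early, some heat is saved, and the next shell also melts early. In the classical problem a unit of heat always melts the same amount of ice, so this advantage is passed on without gain. We first show that under (i) or (ii) one can arrange a definite gain. If $\varrho$ is close to $1$, this gain outweighs the growth of the shells.

Next we consider a scale-invariant model in which shell $j$ is removed at time $\tau r_j^2$, and we let $m(\tau)r_j^2$ be the thickness it has lost by then. Because of the gain, the function $m$ is not monotone.

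Finally we show that $m(\sigma)<\ell<m(\sigma')$ with $\sigma<\sigma'$ yields a true solution whose melting times lie between $\sigma r_j^2$ and $\sigma'r_j^2$. For a suitable $\ell$ there are two disjoint intervals $(\sigma,\sigma')$ of this kind.

\subsection{Plan of the paper}
Section \ref{S:release} establishes the gain for a single layer, and Section \ref{S:model} treats the scale-invariant model. In Section \ref{S:bounds} we define $u_0$ and prove estimates that are uniform in the motion of the ice. Section \ref{S:solutions} constructs the solutions and completes the proof of Theorem \ref{T:main}.

\section{Release of a single layer and the amplification inequality}\label{S:release}

For functions of one space variable, \eqref{E:bulk} reads
\begin{equation}\label{E:oned}
W_t=f(W_{zz}),\qquad f(s)=\begin{cases}d_+s,&s\ge0,\\ d_-s,&s\le0.\end{cases}
\end{equation}
Adding a linear function of $z$ preserves solutions. On $(0,1)$ we have the concave solution
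\[
e^{-\mu t}\sin\pi z,\qquad \mu=\pi^2d_-.
\]
Suppose that $W$ solves \eqref{E:oned} for $z,t>0$ and vanishes at $z=0$. Comparison with $\pm K\operatorname{erf}\big(z/\sqrt{4d_\mp t}\,\big)$ shows that
\begin{equation}\label{E:relax}
|W-bz|\le K\quad\Longrightarrow\quad|W(z,t)-bz|\le CKz/\sqrt t .
\end{equation}

For $a,b\ge0$, let $W^{a,b}$ be the solution on the half-line that vanishes at $z=0$ and has initial values
\[
W^{a,b}(z,0)=\begin{cases}a\pi^{-1}\sin\pi z,&0\le z\le1,\\ b(z-1),&z\ge1.\end{cases}
\]
Let $P^{a,b}(t)$ be its slope at $z=0$. By comparison, $P^{a,b}(t)$ is nondecreasing and $1$-Lipschitz in each of $a$ and $b$. By \eqref{E:relax}, it tends to $b$ as $t\to\infty$.

\begin{proposition}\label{P:amp}
Under (i) or (ii), there are $a>a'>0$ and $b>0$ such that
\begin{equation}\label{E:amp}
\int_0^\infty\big[g(P^{a,b})-g(P^{a',b})\big]\,dt>\frac2\mu\int_{a'}^a\frac{g(\xi)}{\xi}\,d\xi .
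\end{equation}
\end{proposition}

For the proof we need some formulas for the heat equation $W_t=W_{zz}$. A unit mass at $z$ produces the slope
\[
h_z(t)=z(4\pi t^3)^{-1/2}e^{-z^2/4t},\qquad\int_0^\infty h_z\,dt=1.
\]
In this case $P^{a,b}=ak_1+bk_2$, where
\[
k_1=\frac1\pi\int_0^1\sin(\pi z)\,h_z\,dz>0,\qquad k_2=\int_1^\infty(z-1)\,h_z\,dz>0,\qquad\int_0^\infty k_1\,dt=\frac2{\pi^2}.
\]

\begin{lemma}\label{L:kernel}
We have $k_1'<0$, $k_1(0+)=1$ and $k_1=O(t^{-3/2})$. The function $\omega=-k_1/k_1'$ satisfies $\omega'>0$, $\omega(0+)=\pi^{-2}$, and $\omega=O(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The behavior of $k_1$ at $0$ and at $\infty$ follows from its definition. Since $\partial_th_z=\partial_z^2h_z$, two integrations by parts give $k_1'=h_1-\pi^2k_1$. The ratio
\[
R(t)=\frac{k_1}{h_1}=\frac1\pi\int_0^1z\sin(\pi z)\,e^{(1-z^2)/4t}\,dz
\]
satisfies $R'<0$, $R(0+)=\infty$ and $R\ge\pi^{-2}+c/t$. Hence $k_1'=(1-\pi^2R)h_1<0$, and $\omega=R/(\pi^2R-1)$ has the stated properties.
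\end{proof}

\begin{proof}[Proof of Proposition \ref{P:amp}]
The integrand on the left of \eqref{E:amp} is nonnegative and continuous in the parameters. By Fatou's lemma, it suffices to prove \eqref{E:amp} for some $a>a'\ge0$ and $b\ge0$.

\emph{Case (i).} Rescaling time multiplies both sides by the same factor, so we may take $d_\pm=1$. Suppose that
\begin{equation}\label{E:noamp}
\int_0^\infty\big[g(ak_1+bk_2)-g(a'k_1+bk_2)\big]\,dt\le\frac2{\pi^2}\int_{a'}^a\frac{g(\xi)}\xi\,d\xi
\qquad\text{for all }a>a'\ge0,\ b\ge0.
\end{equation}
We show that $g$ is linear. Linear functions give equality in \eqref{E:noamp}, so this inequality also holds for
\[
g_0(\xi)=g(\xi)-c_*\xi,\qquad c_*=\liminf_{\xi\downarrow0}g(\xi)/\xi .
\]
The function $\gamma(\xi)=g_0(\xi)/\xi$ is continuous on $(0,\infty)$, is bounded near $0$, and has lower limit $0$ there.

Take $b=0$, divide by $a-a'$ and let $a'\uparrow a$. Since $k_1'<0$, the function $g_0$ is differentiable at $ak_1(t)$ for almost every $t$. Dominated convergence and an integration by parts give
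\[
\frac2{\pi^2}g_0(a)\ge\int_0^\infty g_0'(ak_1)\,ak_1\,dt
=-\int_0^\infty\omega\,\frac{d}{dt}g_0(ak_1)\,dt
=\frac{g_0(a)}{\pi^2}+\int_0^\infty g_0(ak_1)\,\omega'\,dt .
\]
There is no boundary term at infinity, because $k_1\omega\to0$. Thus
\begin{equation}\label{E:mean}
\gamma(a)\ge\int_0^\infty\gamma(ak_1)\,\pi^2k_1\omega'\,dt\qquad(a>0).
\end{equation}
The weight $\pi^2k_1\omega'$ is positive. Its integral is $1$, by the same integration by parts with $g_0$ replaced by the identity.

Suppose that $\gamma(a_0)<0$ for some $a_0$. Then $\gamma$ attains a negative minimum over $(0,a_0]$ at some point $a$. By \eqref{E:mean} it is constant on $(0,a]$, which contradicts its lower limit at $0$. Hence $\gamma\ge0$.

Choose $a_i\downarrow0$ with $\gamma(a_i)\to0$. By \eqref{E:mean}, the bounded functions $\gamma(a_i\,\cdot)$ tend to $0$ in measure on $(0,1)$. Therefore $a_i^{-1}\int_0^{a_i}\gamma\to0$.

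Now use \eqref{E:noamp} for $g_0$ with $a'=0$ and $a=a_i$. Divide by $a_i$ and integrate over $0<b<\beta$. For each $t$,
\[
\frac1{a_i}\int_0^\beta\big[g_0(a_ik_1+bk_2)-g_0(bk_2)\big]\,db
=\frac1{a_ik_2}\Big(\int_{\beta k_2}^{\beta k_2+a_ik_1}g_0-\int_0^{a_ik_1}g_0\Big)
\longrightarrow\frac{k_1}{k_2}\,g_0(\beta k_2),
\]
and the left side is bounded in absolute value by $C_\beta k_1$. We obtain
\[
\int_0^\infty\frac{k_1}{k_2}\,g_0(\beta k_2)\,dt\le0\qquad\text{for every }\beta>0.
\]
Since $g_0\ge0$, it follows that $g_0\equiv0$. This contradicts (i).

\emph{Case (ii).} Here we need $a>0$ and $b\ge0$ with
\[
\int_0^\infty(P^{a,b}-P^{0,b})\,dt>\frac{2a}{\pi^2d_-}.
\]
Let $H$ be the solution of the heat equation that defines $k_1$.

Suppose first that $d_+>d_-$. Then $f(s)\ge d_-s$, strictly for $s>0$. So $W^{1,0}(z,t)-H(z,d_-t)$ is a nonnegative supersolution of $W_t=d_-W_{zz}$. It is not identically zero, since $H_{zz}>0$ somewhere. By the strong maximum principle and Hopf's lemma, $P^{1,0}(t)\ge k_1(d_-t)$, strictly for large $t$. Hence $a=1$, $b=0$ will do.

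Suppose now that $d_+<d_-$. The solution of $W_t=d_+W_{zz}$ with data $(z-1)^+$ has $W_{zz}>0$ for $z,t>0$, so it equals $W^{0,1}$. The functions $Z_a=(W^{a,1}-W^{0,1})/a$ take values in $[0,1]$, satisfy the extremal inequalities, and have the same initial and boundary values as $H$. They are therefore equicontinuous.

If a smooth $\phi$ touches $Z_a$, then $W^{0,1}+a\phi$ touches $W^{a,1}$. On a given compact subset of $\{z,t>0\}$, this test function has a positive second derivative once $a$ is small. So every limit of $Z_a$ as $a\to0$ solves $Z_t=d_+Z_{zz}$, and equals $H(z,d_+t)$. By \eqref{E:krylov} and Fatou's lemma,
\[
\liminf_{a\to0}\frac1a\int_0^\infty(P^{a,1}-P^{0,1})\,dt\ge\frac2{\pi^2d_+}>\frac2{\pi^2d_-}.\qedhere
\]
\end{proof}

\section{The thin-wall model and loss of monotonicity}\label{S:model}

Let $0<\varrho<1$ and $A,b>0$. Put $y_i=\varrho^{i+1}/(1-\varrho)$ for $i\ge-1$, so that $y_{i-1}-y_i=\varrho^i$. Define
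\[
U_0(y)=\begin{cases}-by,&y\le0,\\[2pt]
A\varrho^i\pi^{-1}\sin\big(\pi\varrho^{-i}(y-y_i)\big),&y_i\le y\le y_{i-1},\quad i\ge0.\end{cases}
\]
For $\tau>0$, consider the \emph{walls}
\[
\{y_i\}\times[0,\tau\varrho^{2i}],\qquad i\ge0 .
\]
Let $U^\tau$ be the continuous function of linear growth on $(-\infty,y_0]\times[0,\tau]$ that has initial values $U_0$, vanishes on the walls, and solves \eqref{E:oned} elsewhere. It is the limit of the solutions with finitely many walls. These are equicontinuous, and Lipschitz in $y$ with constant $\max(A,b)$, by the proof of Lemma \ref{L:bounds}(a) below with linear barriers.

Let $p^\tau(t)\ge0$ be the slope of $U^\tau$ at $y_0$. An enclosed layer $(y_0,y_{-1})$ on the other side of this wall has slope $Ae^{-\mu t}$. Accordingly, we define
\begin{equation}\label{E:m}
m(\tau)=\int_0^\tau\big[g(p^\tau(t))+g(Ae^{-\mu t})\big]\,dt .
\end{equation}

\begin{proposition}\label{P:model}
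If \eqref{E:amp} holds, then there are $\varrho\in(0,1)$, $A,b,\ell>0$ and $0<\tau_0<\tau_1<\tau_2<\tau_3$ such that
\[
m(\tau_0)<\ell<m(\tau_1),\qquad m(\tau_2)<\ell<m(\tau_3).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: relaxation between releases.} For $i\ge1$, the layer $(y_i,y_{i-1})$ is enclosed until time $\tau\varrho^{2i}$. Until then, $U^\tau=\exp(-\mu\varrho^{-2i}t)\,U_0$ in it. So at the time of its release $U^\tau\le Ae^{-\mu\tau}$ there. Consider the region
\[
\bigcup_{i\ge0}\ (-\infty,y_i)\times(\tau\varrho^{2i+2},\tau\varrho^{2i}].
\]
Its parabolic boundary consists of the initial half-line $y\le0$, pieces of walls, and layers at their times of release. By comparison,
\[
-by\le U^\tau\le b(y_0-y)+Ae^{-\mu\tau}
\]
in this region. Put $K=by_0+Ae^{-\mu\tau}$. For $y\le y_i$ and $\tau\varrho^{2i+2}<t\le\tau\varrho^{2i}$, estimate \eqref{E:relax} gives
\begin{equation}\label{E:relax2}
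|U^\tau(y,t)-b(y_i-y)|\le K\min\Big\{1,\ \frac{C(y_i-y)}{\sqrt{t-\tau\varrho^{2i+2}}}\Big\}.
\end{equation}

Fix $\varrho,A,b$ for the moment. For large $\tau$, \eqref{E:relax2} with $i=0$ gives $p^\tau\ge b/2$ on $[\frac12(1+\varrho^2)\tau,\tau]$. Hence $m(\tau)\to\infty$ as $\tau\to\infty$. Also $m(\tau)\le2\tau g(\max(A,b))\to0$ as $\tau\to0$. It is therefore enough to choose the parameters so that $m(\tau_1)>m(\tau_2)$ for some $\tau_1<\tau_2$.

\emph{Step 2: choice of $\varrho$.} Take $a>a'>0$ and $b>0$ satisfying \eqref{E:amp}, and set
\[
\delta=\frac1\mu\log\frac a{a'},\qquad E=\int_0^\delta g(ae^{-\mu s})\,ds=\frac1\mu\int_{a'}^a\frac{g(\xi)}\xi\,d\xi .
\]
Since $P^{a,b}\to b$, inequality \eqref{E:amp} shows that for some large $s_0$,
\[
\Theta:=\int_0^{s_0+\delta}g(P^{a,b})\,ds-\int_0^{s_0}g(P^{a',b})\,ds-E>E+\delta g(b).
\]
Fix $\varrho<1$ such that
\begin{equation}\label{E:rho}
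\varrho^2\Theta>E+\delta g(b).
\end{equation}

\emph{Step 3: choice of $A$.} Let $\tau$ be large and put $A=ae^{\mu\tau}$. We compare $U^\tau$ with $U^{\tau+\delta}$, using this same $A$ for both. The walls of the latter last longer, so $p^\tau\ge p^{\tau+\delta}$ on $(0,\tau]$. For large $\tau$ we have $\varrho^2(\tau+\delta+s_0)\le\tau$, and hence
\begin{equation}\label{E:diff}
m(\tau)-m(\tau+\delta)\ge\int_{\varrho^2\tau}^{\varrho^2(\tau+\delta+s_0)}\big[g(p^\tau)-g(p^{\tau+\delta})\big]\,dt-\int_\tau^{\tau+\delta}g(p^{\tau+\delta})\,dt-E .
\end{equation}

Let $\tau\to\infty$. For both solutions, \eqref{E:relax2} holds with $K\le by_0+a$. The case $i=0$ shows that the second integral in \eqref{E:diff} tends to $\delta g(b)$. The case $i=1$ shows that
\[
\varrho^{-1}U^\tau(y_0-\varrho z,\varrho^2\tau)\to W^{a,b}(z,0),\qquad
\varrho^{-1}U^{\tau+\delta}\big(y_0-\varrho z,\varrho^2(\tau+\delta)\big)\to W^{a',b}(z,0)
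\]
locally uniformly, and that these functions are at most $Cz$, with $C$ independent of $\tau$. After the indicated times, $y_0$ is the only wall. By stability and \eqref{E:krylov}, we obtain the bounded pointwise convergence
\[
p^\tau\big(\varrho^2(\tau+s)\big)\to P^{a,b}(s),\qquad
p^{\tau+\delta}\big(\varrho^2(\tau+s)\big)\to\begin{cases}ae^{-\mu s},&0<s<\delta,\\ P^{a',b}(s-\delta),&s>\delta.\end{cases}
\]
So the first integral in \eqref{E:diff} tends to $\varrho^2\Theta$. By \eqref{E:rho}, the right side of \eqref{E:diff} is positive for some $\tau$. We fix this $\tau$, which fixes $A$, and take $\tau_1=\tau$ and $\tau_2=\tau+\delta$.
\end{proof}

\section{Bounds on the temperature for a prescribed motion of the ice}\label{S:bounds}

From now on, the parameters of Proposition \ref{P:model} are fixed.

\subsection{The initial temperature}
Let $J$ be a large integer and let $0\le\ve\le1$. Put
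\[
r_j=\varrho^j,\qquad R_j=1+\sum_{i>j}(r_i+\ell r_i^2),\qquad T=\tau_3r_J^2 .
\]
For $j\ge J$, \emph{shell $j$} is the set $\{R_j\le|x|\le R_j+\ell r_j^2\}$. \emph{Layer $j$} is the set $\{R_j+\ell r_j^2<|x|<R_{j-1}\}$, which has width $r_j$. The \emph{outer ice} is $\{|x|\ge R_{J-1}\}$. Define
\[
w_0(x)=\begin{cases}b(1-|x|),&|x|\le1,\\[2pt]
Ar_j\pi^{-1}\sin\big(\pi(R_{j-1}-|x|)/r_j\big),&x\text{ in layer }j,\\[2pt]
0,&\text{otherwise},\end{cases}
\]
and
\begin{equation}\label{E:u0}
v_0=\ve\dist(\cdot,\{w_0>0\}),\qquad u_0=w_0-v_0 .
\end{equation}
The function $u_0$ is Lipschitz. For $\ve>0$ its zero set is a countable union of spheres. The value $\ve=0$ gives the one-phase datum.

\subsection{Admissible motions}
Let $M>0$; its value is fixed in Lemma \ref{L:bounds}. The boundary spheres of the shells and of the outer ice are called \emph{faces}. An \emph{admissible motion} is given by the following data.
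\begin{itemize}
\item Each face moves into its piece of ice, with a Lipschitz radius and speed in $[0,M]$. The two faces of a shell may meet but do not cross.
\item Shell $j$ is present on a time interval $[0,T_j]$, where $T_j\le\tau_3r_j^2$, and is then removed. The outer ice is present on $[0,T]$.
\end{itemize}
Let $I(t)$ be the union of the pieces present at time $t$, and call its complement the water. The set $I(t)$ decreases in $t$, and it has finitely many pieces for $t>0$.

The \emph{water temperature} $w$ is the continuous function that has initial values $w_0$, vanishes on $I(t)$, and solves $w_t=F(D^2w)$ in the water.

In each piece of ice, as long as it has positive thickness, let $v$ solve $v_t=-F(-D^2v)$. We take $v=0$ on the faces, and $v=v_0$ initially and on $\partial B_3$. Both $w$ and $v$ are radial and nonnegative. On a face, we write $p$ for the slope of $w$ and $q$ for the slope of $v$.

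\begin{lemma}\label{L:bounds}
There are $L,C,c>0$, independent of $J$ and $\ve$, such that the following holds with $M=g(L)$ for all large $J$. For every admissible motion, $w$ exists and is unique, and:
\begin{enumerate}
\item[(a)] $w(x,t)\le L\dist(x,I(t))$ and $|w(x,t)-w(x',t')|\le L|x-x'|+C|t-t'|^{1/2}$;
\item[(b)] $c\le p\le L$ on every face;
\item[(c)] in each piece of ice, $v$ is at most $C\ve$ times the distance to any of its faces, so that $0\le q\le C\ve$;
\item[(d)] if the thickness of a shell decreases to zero, then $q\to0$ on its faces.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $T_j=0$ for all large $j$. Then $w$ is obtained by solving Dirichlet problems between consecutive removal times. It is nonnegative and solves the equation where it is positive, so it is a subsolution in all of $\R^n$.

Let a sphere lie in $I(t_0)$, and let $d$ be the distance to it. Then $w=0$ on this sphere for $t\le t_0$. The function
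\[
\Psi(d)=LK^{-1}(1-e^{-Kd}),\qquad K=2n\Lambda/\lambda,
\]
is a supersolution in $\{0<d<\frac12\}$. Choose $L$ so that $\Psi(d)\ge2\max(A,b)\,d$ on $[0,\frac12]$. This choice does not involve $M$. Then $\Psi\ge w_0$ in this region and $\Psi(\frac12)\ge\sup w$. Hence $w\le\Psi\le Ld$ there for $t\le t_0$, and the first bound follows.

For any vector $e$, the subsolution $w(\cdot+e,\cdot)$ is at most $w+L|e|$ initially and on the ice. Comparison in the water gives the Lipschitz bound.

For the bound in time, fix $(x,t)$ and $\rho>0$. For $t'\ge t$ consider
\[
\phi^\pm(x',t')=w(x,t)\pm L\rho\pm L\rho^{-1}\big(|x'-x|^2+2n\Lambda(t'-t)\big).
\]
At time $t$ we have $\phi^-\le w\le\phi^+$. The function $\phi^+$ is a supersolution. The function $\phi^-$ is a subsolution, and it is nonpositive on $I(t)\supset I(t')$. So both inequalities persist, and we take $\rho=\sqrt{t'-t}$.

For a general motion, replace $T_j$ by $0$ for $j>N$ and let $N\to\infty$. The estimates give a uniform limit, which is $w$. Uniqueness follows from comparison.

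(b) The upper bound follows from (a). For the lower bound we use a separable subsolution of the minimal Pucci equation, as Had\v{z}i\'c and Shkoller do in \cite[Lemma 3.1]{HS}.

Fix a face. Let $r$ be the initial width of the adjacent layer, and let $d$ be the distance from the moving face into the water. The region $\{0<d<r\}$ stays in the water while the face exists. Put
\[
\varphi(z)=\sin\pi z+\lambda^{-1}\sin^2\pi z .
\]
Near $z=0$ and $z=1$ we have $\lambda\varphi''>|\varphi'|$. Hence $\M^-(\varphi'')-|\varphi'|\ge-\kappa\varphi$ on $[0,1]$ for some $\kappa>0$. If $J$ is so large that $r_J(M+n\Lambda)\le1$, then
\[
\frac{Ar}{\pi(1+\lambda^{-1})}\,e^{-\kappa t/r^2}\varphi(d/r)
\]
is a subsolution in $\{0<d<r\}$, and it lies below $w$ on the parabolic boundary. Since $t/r^2\le\tau_3/\varrho^2$ while the face exists, we get $p\ge c$.

(c) Now let $d$ be the distance from a moving face into its piece of ice, so that $d\le2$ in $B_3$. With $K_1=(M+n\Lambda)/\lambda$, the function
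\[
2\ve K_1^{-1}e^{2K_1}(1-e^{-K_1d})
\]
is a supersolution, and it is at least $2\ve d$. For large $J$ all faces stay in $B_2$, so on $\partial B_3$ we have $d\ge1$ and $v\le2\ve$. Comparison gives the claim.

(d) Let $\theta$ be the thickness at time $t$, and suppose that it is small. Put $t_0=t-\theta/(2M)$. On $[t_0,t]$ the thickness is at most $2\theta$. The function
\[
C\ve\exp\Big(-\frac{\lambda(t'-t_0)}{4\theta^2}\Big)\frac{d(4\theta-d)}{2\theta}
\]
is a supersolution in the shell for $t_0\le t'\le t$. By (c), it dominates $v$ at $t'=t_0$. Hence $q(t)\le2C\ve e^{-\lambda/(8M\theta)}$.
\end{proof}

The temperatures depend continuously on the motion. Indeed, suppose that along a sequence of admissible motions each $T_j$ converges and each radius converges uniformly. By (a) and uniqueness, $w$ converges uniformly to the water temperature of the limit motion. In a piece of ice with positive limiting thickness, $v$ converges as well, by (c) and the Krylov--Safonov estimates. By \eqref{E:krylov}, $p$ and $q$ then converge locally uniformly on the open time interval in which that piece is present and has positive thickness.

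\section{Control of the melting times and proof of the main theorem}\label{S:solutions}

\begin{proposition}\label{P:solution}
Let $0<\sigma<\sigma'\le\tau_3$ satisfy $m(\sigma)<\ell<m(\sigma')$. There are $J_0$ and $\ve_0>0$ with the following property. For $J\ge J_0$ and $0\le\ve\le\ve_0$, problem \eqref{E:stefan} with datum \eqref{E:u0} has a piecewise classical solution on $[0,T]$ in which every shell $j\ge J$ disappears at a time
\[
T_j\in(\sigma r_j^2,\sigma'r_j^2).
\]
This solution is a viscosity solution, and its faces have speed at most $M$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ with $\eta\le g(c)/2$ and $2\eta\sigma'<m(\sigma')-\ell$. By Lemma \ref{L:bounds}(b),(c) and the continuity of $G$, there is $\ve_0>0$ such that for $\ve\le\ve_0$ the slopes of every admissible motion satisfy
\begin{equation}\label{E:speed}
\tfrac12g(c)\le g(p)-\eta\le G(p,q)\le g(p)\le M .
\end{equation}

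\emph{Step 1: a constrained problem.} We construct an admissible motion that obeys three rules.
\begin{enumerate}
\item The face of the outer ice moves with speed $G(p,q)$.
\item The faces of shell $j$ move with speed $G(p,q)$ until a time $S_j$. This is the time at which they meet, or $\sigma'r_j^2$ if they have not met before then.
\item After $S_j$ they are at rest, and the shell is removed at time $T_j=\max(S_j,\sigma r_j^2)$.
\end{enumerate}
We discretize with a time step $h$. On $[0,h]$ the faces are at rest. On $[kh,(k+1)h]$, $k\ge1$, they move with the speed $G(p,q)$ evaluated at time $kh$. They are stopped and removed as in (2) and (3). By \eqref{E:speed}, this defines an admissible motion inductively.

Let $h\to0$. Along a diagonal subsequence, all the times $S_j,T_j$ and all the radii converge. By the lower bound in \eqref{E:speed}, the limit shell $j$ has positive thickness for $t<S_j$. So its slopes converge locally uniformly on $(0,S_j)$, and its faces are $C^1$ there with speed $G(p,q)$. The same holds for the outer ice. If $S_j<\sigma'r_j^2$, then the thickness at time $S_j$ is zero. Thus the limit motion obeys (1)--(3).

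\emph{Step 2: the constraints are inactive.} We claim that, if $J$ is large,
\begin{equation}\label{E:inactive}
\sigma r_j^2<S_j<\sigma'r_j^2\qquad\text{for all }j\ge J .
\end{equation}
If not, there are sequences $J\to\infty$, $\ve\le\ve_0$ and $j\ge J$, with motions as in Step 1, for which \eqref{E:inactive} fails. Fix a unit vector $e$, and consider
\[
r_j^{-1}w(e+r_jx,r_j^2t),\qquad0\le t\le\sigma'.
\]
By Lemma \ref{L:bounds}(a), a subsequence converges locally uniformly. Since $w$ is radial, the limit is a function $U(y,t)$ of $y=x\cdot e$ and $t$. It is Lipschitz in $y$, and $U(\cdot,0)=U_0$ on $(-\infty,y_{-1}]$.

After rescaling, the thickness of shell $j+i$ and the displacement of its faces are $O(r_j)$. Hence this shell collapses to $\{y=y_i\}$. Its rescaled removal time lies in $[\sigma\varrho^{2i},\sigma'\varrho^{2i}]$. The outer boundary of layer $j$ converges to $\{y=y_{-1}\}$, and it is present at least until the rescaled time $\sigma$. So, in $\{y\le y_{-1}\}$:
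\begin{itemize}
\item $U$ is a nonnegative subsolution of \eqref{E:oned};
\item $U$ solves \eqref{E:oned} away from the walls of $U^{\sigma'}$;
\item $U$ vanishes on the walls of $U^\sigma$ and on $\{y_{-1}\}\times[0,\sigma]$.
\end{itemize}
By comparison, for $y\le y_0$ we have
\[
U\le U^\sigma\quad(t\le\sigma),\qquad U\ge U^{\sigma'}\quad(t\le\sigma').
\]
In $(y_0,y_{-1})$ we have $U\ge e^{-\mu t}U_0$, with equality for $t\le\sigma$.

Let $p_{\rm in}$ and $p_{\rm out}$ be the slopes of $w$ on the two faces of shell $j$, as functions of the rescaled time. They are bounded by $L$. While the shell is present, \eqref{E:krylov} shows that they converge pointwise to the two slopes of $U$ at $y_0$.

Suppose that $S_j\le\sigma r_j^2$ along a subsequence. Then the shell has melted completely by time $S_j$, and it is kept until time $\sigma r_j^2$. By \eqref{E:speed} and \eqref{E:m},
\[
\ell\le\limsup\int_0^\sigma\big[g(p_{\rm in})+g(p_{\rm out})\big]\,dt\le m(\sigma),
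\]
which is false. Otherwise $S_j=\sigma'r_j^2$ along a subsequence. Then the faces move until that time without crossing, and
\[
\ell\ge\liminf\int_0^{\sigma'}\big[g(p_{\rm in})+g(p_{\rm out})-2\eta\big]\,dt\ge m(\sigma')-2\eta\sigma',
\]
which is also false. This proves \eqref{E:inactive}.

Consequently $T_j=S_j$, and each shell is removed exactly when its faces meet. Extend $v$ by zero to the water and put $u=w-v$. By Lemma \ref{L:bounds}(a),(c), $u$ is continuous. By the strong maximum principle, it is positive in the water and, if $\ve>0$, negative in the interior of the ice. Only finitely many shells survive to any positive time. The volume melted by time $t$ is at most
\[
C\Big(t+\sum_j\min(r_j^2,t)\Big),
\]
which tends to $0$ with $t$. So $u$ is a piecewise classical solution.

\emph{Step 3: the viscosity property.} Only contact on the free boundary needs attention. Suppose that a barrier $\phi$ touches $u$ from below on a face, before the collision time. Then $|D\phi^+|\le p$ and $|D\phi^-|\ge q$, and the free boundary of $\phi$ has normal velocity $V_\phi\ge G(p,q)$. Therefore
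\[
V_\phi\ge G(|D\phi^+|,|D\phi^-|),
\]
and $\phi$ is not a strict subsolution. Contact from above is treated in the same way.

At a collision, $u(\cdot,T_j)$ is positive on both sides of the sphere, so no barrier touches it there from above. Suppose that $\phi$ touches from below. Near the contact point and for $t\le T_j$, the connected set $\{\phi>0\}$ lies in the water on one side of the shell. On the corresponding face, $p(t)\to p(T_j)\ge|D\phi^+|$ as $t\uparrow T_j$, and $q(t)\to0$ by Lemma \ref{L:bounds}(d). Hence
\[
V_\phi\ge G(p(T_j),0)\ge G(|D\phi^+|,|D\phi^-|),
\]
and again $\phi$ is not a strict subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:amp} and \ref{P:model}, Proposition \ref{P:solution} applies to both pairs $(\sigma,\sigma')=(\tau_0,\tau_1)$ and $(\sigma,\sigma')=(\tau_2,\tau_3)$. Choose $J$ and $\ve>0$ that work for both. We obtain solutions $u_1$ and $u_2$ with the same datum \eqref{E:u0}.

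Let $j\ge J$ and $t_j=\tau_1r_j^2$. In the first solution, shell $j$ has disappeared before $t_j$, so $u_1(\cdot,t_j)>0$ on the whole set that this shell occupied initially. In the second solution the shell is still present, because $\tau_1<\tau_2$, so $u_2(\cdot,t_j)\le0$ somewhere in that set. Hence $u_1(\cdot,t_j)\ne u_2(\cdot,t_j)$, and $t_j\to0$.

The same argument with $\ve=0$ gives two solutions of the one-phase problem with datum $w_0=u_0^+$.
\end{proof}

\end{document}
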